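\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\K{{\mathbb K}}
\newcommand\PP{{\mathbb P}}
\newcommand\av{{\mathbb E}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Conjugates of a Pisot number on curves]{A non-circular curve contains only boundedly many non-real conjugates of a Pisot number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11R06, 11R09, 11G50, 14G05}
\keywords{Pisot numbers, Mahler measure, collinear conjugates, integral points}

\begin{abstract}
We show that a real plane curve of degree $k$ which avoids the circular points at infinity contains at most $100k^2\log(6k)$ non-real conjugates of any Pisot number. The exponent $2$ is best possible, and there is no such bound for circles. A uniform bound is also proved for every polynomial equation with complex coefficients that is monic in one variable. In the opposite direction, we give a general existence theorem for Pisot numbers whose conjugates satisfy prescribed algebraic relations. It yields infinitely many Pisot numbers of the same degree with four collinear non-real conjugates. Here four cannot be replaced by five.
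\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A real algebraic integer $\al>1$ is a {\it Pisot number} if its other conjugates have modulus less than $1$. By a theorem of Motzkin \cite{mot}, these other conjugates can be placed close to prescribed points of the unit disc. Exact relations between them are much rarer. Smyth \cite{smy75} showed that no three of them share a modulus, and Mignotte \cite{mig} settled the multiplicative case completely:

\begin{lemma}[Mignotte]\label{mignotte}
Let $\al_1,\dots,\al_d$ be all the conjugates of a Pisot number. If $\al_1^{k_1}\cdots\al_d^{k_d}=1$ with integers $k_i$, then $k_1=\dots=k_d$.
\end{lemma}

Dubickas and Smyth \cite{ds} proved that the conjugates of a Salem number are in general position, so that in particular no three are collinear. They asked about conjugates of a Pisot number on horizontal and vertical lines. Dubickas, Hare and Jankauskas \cite[Corollary 1.3]{dhj} gave the answer: a horizontal line other than the real axis contains at most one conjugate, and a vertical line at most two. Both cases lead to the relation $\al_1+\al_2=\al_3+\al_4$, which forces $\al<3$. The inequality of Beukers and Zagier \cite{bz} then bounds the degree, and a computer search finishes the proof.

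For an arbitrary line the relation is quadratic, and it does not bound $\al$. As far as we know, it has remained open both whether three non-real conjugates can be collinear and whether arbitrarily many can. Related work treats the smallest conjugate of a Pisot number \cite{hs}, linear relations for Salem numbers \cite{dj}, and algebraic numbers with {\it all} conjugates on a circle or a conic \cite{es,smy82}. Similar incidence problems for other kinds of special points are studied in \cite{blm,dm}.

Our main result applies to curves of every degree. Identify $\R^2$ with $\C$. A curve $p(X,Y)=0$, where $p\in\R[X,Y]$ has degree $k\ge1$, is {\it circular} if it passes through the circular points at infinity, that is, if $X^2+Y^2$ divides the homogeneous part of $p$ of degree $k$. No line is circular, and the only circular conics are the circles.

\begin{theorem}\label{curves}
A non-circular curve of degree $k$ contains at most
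\[
100k^2\log(6k)
\]
non-real conjugates of any Pisot number.
\end{theorem}

The bound is optimal up to a factor $O(\log 6k)$. Indeed, choose $k(k+3)/2$ points in the upper half of the unit disc which determine a unique curve of degree $k$, this curve being non-circular, and approximate them by Motzkin's theorem. Circles have to be excluded. There are totally real Pisot numbers $s$ of arbitrarily large degree whose other conjugates lie in $(-1,0)$. The positive root of $x^2-sx-s$ is then a Pisot number with all but two conjugates on the circle $|z+1|=1$.

The same uniformity holds in any number of variables.

\begin{theorem}\label{equations}
For all $r,k\ge1$ there is a constant $C(r,k)$ with the following property. Let $F\in\C[x_1,\dots,x_r]$ have degree at most $k$ and be monic in $x_1$, and let $\al$ be a Pisot number. Then at most $C(r,k)$ conjugates $\be$ of $\al$ satisfy
\[
F(\be,\be_2,\dots,\be_r)=0
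\]
for some conjugates $\be_2,\dots,\be_r$ of $\al$ different from $\be$.
\end{theorem}

For example, an equation $a_1x_1+\dots+a_rx_r=b$ with complex coefficients and $a_1\cdots a_r\ne0$ has at most $C(r,1)^r$ solutions in distinct conjugates of any one Pisot number. The circle above shows that there is no such bound for the non-monic equation $x_1x_2+x_1+x_2=0$.

For lines we can say much more. It turns out that Pisot numbers behave differently from Salem numbers, and that the result of \cite{dhj} does not extend to oblique lines.

\begin{theorem}\label{lines}
\leavevmode
\begin{itemize}
\item[$(i)$] No line contains more than $27$ non-real conjugates of a Pisot number.
\item[$(ii)$] If five conjugates of a Pisot number $\al$ of degree $d$ lie on a line other than the real axis, then $\al<2^{d+1}+5$. Thus there are only finitely many such $\al$ of each degree.
\item[$(iii)$] There are infinitely many Pisot numbers of one and the same degree with four non-real conjugates on a line. The directions of these lines may be confined to any given open interval.
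\end{itemize}
\end{theorem}

So four is exactly the largest number of collinear non-real conjugates that occurs infinitely often in a fixed degree. We do not decide whether the exceptions allowed by $(ii)$ exist.

Part $(iii)$ comes from a version of Motzkin's theorem for algebraic varieties. Let $V$ be a normal projective variety of positive dimension and $D\subset V$ a subvariety of codimension one. Both are assumed to be defined and irreducible over $\Q$, though not necessarily irreducible over $\C$. Let
\[
P(T)=T^n+c_1T^{n-1}+\dots+c_n,
\]
where the functions $c_j\in\Q(V)$ are regular outside $D$. Write $P_\xi$ for the specialization of $P$ at a complex point $\xi\notin D$. Let $V^\circ$ be the non-singular locus of $V\setminus D$, and put
\[
\Omega=\{\xi\in V^\circ(\C):\ \text{all roots of $P_\xi$ lie in $0<|T|<1$}\}.
\]

\begin{theorem}\label{existence}
Assume the following.
\begin{itemize}
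\item[$(a)$] All the $c_j$ take algebraic integer values at some algebraic point of $V^\circ$.
\item[$(b)$] The set $\Omega$ meets every component of $V(\C)$.
\item[$(c)$] Some path in $V^\circ(\R)$ starts in $\Omega$ and tends to a point $z_0\in D(\R)$ at which $V$ and $D$ are non-singular. For all real $\xi$ near $z_0$, on the side of $D$ from which the path arrives, $P_\xi$ has one root in $(1,\infty)$ and $n-1$ roots in $|T|<1$.
\end{itemize}
Then there are infinitely many Pisot numbers of one and the same degree whose minimal polynomials have the form $\prod_{\xi\in S}P_\xi$, where $S$ is a full set of conjugate algebraic points of $V^\circ$. Given neighbourhoods of finitely many points of $\Omega$, one may require $S$ to have a point in each of them, real whenever the given point is real.
\end{theorem}

This is in the spirit of the theorems of Rumely \cite{rum} and Moret-Bailly \cite{mb} on integral points. Theorems of Fekete--Szeg\H{o} type, such as those in \cite{qy,rum2}, confine all the conjugates of a point to a given set, which must then have large enough capacity. Here exactly one conjugate escapes, and $\Omega$ may be as small as we please.

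Section~\ref{aux} collects the lemmas. Theorem~\ref{equations} is proved in Section~\ref{sec_eq}. Section~\ref{sec_curves} contains the proofs of Theorem~\ref{curves} and of Theorem~\ref{lines} $(i)$, $(ii)$. All these bounds rest on an argument of Runge's type: each solution supplies embeddings at which the leading coefficient of the equation is relatively small, and the product formula limits their number. Theorem~\ref{existence} is proved in Section~\ref{sec_ex} and applied in Section~\ref{sec_four}. No computer search is needed.

\section{Auxiliary lemmas}\label{aux}

We write $h$ for the absolute logarithmic Weil height, so that $h(\al)=(\log\al)/d$ for a Pisot number $\al$ of degree $d$. The following is due to Zhang \cite{zh}; see also \cite[Section 4.2]{bg}.

\begin{lemma}[Zhang]\label{zhang}
For every non-zero $\Phi\in\Z[T_1,\dots,T_m]$ there is $c>0$ such that non-zero algebraic numbers $\be_1,\dots,\be_m$ of height less than $c$ with $\Phi(\be_1,\dots,\be_m)=0$ are multiplicatively dependent.
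\end{lemma}

Let $\K/\Q$ be a finite Galois extension, and let $\av$ denote the average over $\sigma\in\mathrm{Gal}(\K/\Q)$. For a non-zero vector $a$ over $\K$, whose coordinates generate the fractional ideal $\mathfrak a$, put
\[
\nu(a)=-\frac{\log N\mathfrak a}{[\K:\Q]},\qquad h_2(a)=\nu(a)+\av\log\|\sigma a\|,
\]
where $\|\cdot\|$ is the Euclidean norm. Polynomials are identified with their coefficient vectors. For a subspace $W\subset\K^N$ with basis $w_1,\dots,w_m$, put $h_2(W)=h_2(w_1\wedge\dots\wedge w_m)$. We need two standard properties of this height \cite[Section 2.8]{bg}.

\begin{lemma}[Schmidt]\label{schmidt}
One has $h_2(W)=h_2(W^\perp)$ and $h_2(W)\le\sum_i h_2(w_i)$.
\end{lemma}

The {\it Mahler measure} $M(F)$ of a Laurent polynomial is the geometric mean of $|F|$ on the unit torus. It is multiplicative and at most $\|F\|$. It is at least the modulus of the first, and of the last, coefficient of $F$ in a lexicographic order. The next lemma uses Blaschke products in the manner of Smyth's work on non-reciprocal polynomials \cite{smy71}.

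\begin{lemma}\label{measure}
Let $F\in\C[x,y]$ be non-homogeneous of degree $k$, with non-zero coefficients $A$ and $A'$ at $x^k$ and $y^k$. Let $B$ be the first non-zero coefficient of the lowest homogeneous part of $F$. Then
\[
M(F)\ge\frac{\sqrt5}{2}\,|AA'|^{2/5}|B|^{1/5}.
\]
If $k=1$, then also $M(F)\ge e^{0.323}|AA'B|^{1/3}$.
\end{lemma}

\begin{proof}
For $|t|=1$ put
\[
f_t(z)=z^kt^{-k}F(tz,t/z)=Az^{2k}+\dots+A',\qquad f_t^*(z)=z^{2k}\overline{f_t(1/\bar z)}.
\]
Choose $c$ with $|c|=1$ and $c\bar A/A'>0$, and set $G_t=f_t-cf_t^*$. Since $\bar t=1/t$, this defines a Laurent polynomial $G$ in $t$ and $z$. Negative powers of $t$ occur in $f_t$ but not in $f_t^*$, so $M(G)\ge|B|$.

Let $g_t$ be a polynomial without zeros in $|z|<1$ such that $|g_t|=|f_t|$ on $|z|=1$. Then $|g_t(0)|=M(f_t)$. The functions $f_t/g_t$ and $cf_t^*/g_t$ are holomorphic in the closed disc and have modulus $1$ on its boundary. Their constant terms have the same argument, and moduli $a=|A'|/M(f_t)$ and $b=|A|/M(f_t)$. Bounding the geometric mean of their difference by its $L^2$ norm, we get
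\[
\frac{M(G_t)^2}{M(f_t)^2}\le(a-b)^2+\bigl(\sqrt{1-a^2}+\sqrt{1-b^2}\bigr)^2\le4(1-ab).
\]
Hence, by the inequality of arithmetic and geometric means,
\[
M(f_t)^2\ge|AA'|+\tfrac14M(G_t)^2\ge\tfrac54|AA'|^{4/5}M(G_t)^{2/5}.
\]
Taking the geometric mean over $t$ proves the first claim.

For $k=1$, the quantity $\log M(Ax+A'y+B)$ is a symmetric convex function of $\log|A|,\log|A'|,\log|B|$. So it is at least $\frac13\log|AA'B|+\log M(x+y+1)$. The last term equals $0.32306\dots$ by \cite{smy81}.
\end{proof}

\begin{lemma}\label{large}
Let $F\in\C[x,y]$ have degree $k$ and coefficient $1$ at $x^k$. If $F(\al,\eta)=0$ with $\al>1$ and $|\eta|\le1$, then $M(F)\ge\al/(3k)$. If $k=1$, then $M(F)\ge\al/2$.
\end{lemma}

\begin{proof}
Write $F=\sum_jF_j(y)x^{k-j}$ with $\deg F_j\le j$. Integrating the inequality $|F_j(y)|\le\binom kjM(F(\cdot,y))$ logarithmically gives $M(F_j)\le\binom kjM(F)$. Thus $|F_j(\eta)|\le2^j\binom kjM(F)$, and
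\[
1\le M(F)\bigl((1+2/\al)^k-1\bigr).
\]
If $\al\ge3k$, the last factor is at most $e^{2k/\al}-1\le3k/\al$. If $\al<3k$, use $M(F)\ge1$. For $F=x+A'y+B$ we have $\al\le|A'|+|B|\le2M(F)$.
\end{proof}

The last two lemmas are well known. They are used only in Section~\ref{sec_ex}.

\begin{lemma}\label{jacobian}
Let $\Omega$ be a non-empty open subset of a compact connected Riemann surface. Every divisor of sufficiently large degree is linearly equivalent to an effective divisor supported in $\Omega$.
\end{lemma}

\begin{proof}
Let $g$ be the genus and fix $\omega\in\Omega$. The classes of $\xi_1+\dots+\xi_g-g\omega$ with $\xi_i\in\Omega$ cover a non-empty open subset of the Jacobian. This group is compact and connected, so sums of a fixed number of such classes cover it. Adding a multiple of $\omega$ adjusts the degree.
\end{proof}

\begin{lemma}\label{semigroup}
A non-empty open subsemigroup $\mathcal S$ of a compact abelian group contains the identity component.
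\end{lemma}

\begin{proof}
The closure $\overline{\mathcal S}$ is a compact subsemigroup, hence a subgroup. For $x\in\overline{\mathcal S}$ the open subset $x\mathcal S^{-1}$ of $\overline{\mathcal S}$ meets $\mathcal S$, so $x\in\mathcal S$. Thus $\mathcal S$ is an open subgroup.
\end{proof}

\section{Proof of Theorem~\ref{equations}}\label{sec_eq}

In this section and the next, $d$ is the degree of $\al$ and $\K$ is the normal closure of $\Q(\al)$. Each conjugate is sent to $\al$ by a proportion $1/d$ of the automorphisms $\sigma$. Such a $\sigma$ sends all the other conjugates into the unit disc.

Let $m$ be the degree of $F$ in $x_1$; we may assume $m\ge1$. Put $N=\binom{k+r}{r}$. Suppose that there are $n>r(N+1)$ conjugates $\be$ as in the theorem, and choose one solution $\mathbf b=(\be,\be_2,\dots,\be_r)$ for each.

Consider the monomials of total degree at most $k$ and of degree less than $m$ in $x_1$. The matrix of their values at our $n$ solutions has some rank $s$, with $1\le s\le N$. Choose a non-zero $s\times s$ minor $\Delta$, coming from solutions $\mathbf b_1,\dots,\mathbf b_s$ and monomials $\mu_1,\dots,\mu_s$. Since $F$ is monic, adjoining the monomial $x_1^m$ does not increase the rank. So for each chosen solution $\mathbf b$, the minor obtained by bordering $\Delta$ with $\mathbf b$ and $x_1^m$ vanishes:
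\begin{equation}\label{cramer}
\Delta\be^m-\sum_{j=1}^s\Delta_j\mu_j(\mathbf b)=0.
\end{equation}
Up to sign, the $\Delta_j$ are $s\times s$ minors coming from $\mathbf b_1,\dots,\mathbf b_s$. Let $\mathcal B$ be the set of coordinates of these $s$ solutions, so that $|\mathcal B|\le rN$.

Take a chosen solution with $\be\notin\mathcal B$, and replace the distinct conjugates occurring in \eqref{cramer} by independent variables. The resulting polynomial $\Phi$ is non-zero, because the variable replacing $\be$ occurs to the power $m$ only in the first term. It has at most $r(N+1)<d$ variables, and it belongs to a finite list depending only on $r$ and $k$. By Lemma~\ref{mignotte}, fewer than $d$ distinct conjugates are multiplicatively independent. Lemma~\ref{zhang} therefore gives
\[
h(\al)\ge c(r,k)>0.
\]

Next we estimate the conjugates of $\Delta$. If $\sigma^{-1}\al\in\mathcal B$, then $|\sigma\Delta|\le N!\,\al^{kN}$. If $\sigma^{-1}\al$ is one of the at least $n-rN$ numbers $\be\notin\mathcal B$, then \eqref{cramer} gives $|\sigma\Delta|\le N\cdot N!/\al$. In all other cases $|\sigma\Delta|\le N!$. As $\Delta$ is a non-zero algebraic integer,
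\[
0\le\av\log|\sigma\Delta|\le\log(N\cdot N!)+(krN^2+rN-n)h(\al).
\]
Hence $n\le krN^2+rN+\log(N\cdot N!)/c(r,k)$, which proves the theorem.

\section{Proof of Theorem~\ref{curves} and beginning of the proof of Theorem~\ref{lines}}\label{sec_curves}

Write the curve as $F(z,\bar z)=0$, where
\[
F(x,y)=p\Bigl(\frac{x+y}2,\frac{x-y}{2i}\Bigr).
\]
It is non-circular precisely when both $x^k$ and $y^k$ occur in $F$. Every irreducible factor of $F$ in $\C[x,y]$ has the same property with respect to its own degree. Since $k^2\log(6k)$ is superadditive, it suffices to treat an irreducible $F\in\C[x,y]$ in which $x^k$ and $y^k$ occur. We normalize the coefficient of $x^k$ to be $1$.

Suppose that $F(z,\bar z)=0$ for $n$ non-real conjugates $z$ of $\al$, where $n>kL$ for some integer $L\ge k$. Then $F$ is not homogeneous. Otherwise it would be linear, and two of these conjugates would satisfy $z_1\bar z_2=z_2\bar z_1$, against Lemma~\ref{mignotte}.

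By B\'ezout's theorem, a polynomial of degree at most $L$ vanishes at the $n$ points $(z,\bar z)$ if and only if it is divisible by $F$. In particular these points determine $F$, so $F\in\K[x,y]$. Consider the normalized height
\[
H=\nu(F)+\av\log M(\sigma F).
\]
We shall compare two lower bounds for $H$ with an upper bound.

Every non-zero coefficient $a$ of $F$ satisfies $\nu(F)+\av\log|\sigma a|\ge0$. Therefore Lemma~\ref{measure} gives
\begin{equation}\label{low1}
H\ge\tfrac12\log\tfrac54>0.111,\qquad\text{and}\qquad H\ge0.323\ \text{ if }k=1.
\end{equation}
Further, $\nu(F)\ge0$ and $M(\sigma F)\ge1$ for all $\sigma$. When $\sigma$ sends one of our $n$ conjugates $z$ to $\al$, we have $|\sigma\bar z|<1$, and Lemma~\ref{large} applies to $\sigma F$. Hence
\begin{equation}\label{low2}
H\ge n\,h(\al)-\frac nd\log(3k),
\end{equation}
where $3k$ may be replaced by $2$ if $k=1$.

The upper bound is an explicit form of Zhang's inequality between the height of a curve and the heights of its points; compare \cite{ad,zh}. Let $W$ be the space of multiples of $F$ in $\K[x,y]$ of degree at most $L$. It has dimension $m=\binom{L-k+2}2$ inside a space of dimension $N=\binom{L+2}2$. Take the basis $x^ay^bF$, $a+b\le L-k$, in lexicographic order.

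By Gauss's lemma, the value of $\nu$ on the exterior product of this basis is $m\nu(F)$. The distance from $x^ay^b\sigma F$ to the span of the preceding vectors equals $\|G\cdot\sigma F\|$ for some $G$ with leading coefficient $1$. This is at least $M(G)M(\sigma F)\ge M(\sigma F)$. Multiplying these distances, we find that $h_2(W)\ge mH$.

On the other hand, $W^\perp$ is spanned by the vectors $(z^a\bar z^b)_{a+b\le L}$. Each of them has $\nu=0$ and $h_2\le\frac12\log N+2Lh(\al)$. Lemma~\ref{schmidt} now yields
\begin{equation}\label{up}
H\le\rho\bigl(2Lh(\al)+\tfrac12\log N\bigr),\qquad\text{where }\rho=\frac Nm-1.
\end{equation}

Assume that $n>100k^2\log(6k)$ and take $L=\lfloor100k\log(6k)\rfloor$. Then $L+1-k\ge99k\log(6k)$, so
\[
\rho\le\Bigl(1+\frac{k}{L+1-k}\Bigr)^2-1<\frac{0.0203}{\log(6k)}.
\]
By \eqref{low2}, we have $Lh(\al)\le(H+\log(3k))/k\le H+\log3$. Also $9\sqrt N\le9(L+1)\le1818k^2<(6k)^5$. Inserting these estimates in \eqref{up}, we obtain
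\[
H\le\rho\bigl(2H+5\log(6k)\bigr)\le0.023H+0.102.
\]
Thus $H<0.105$, contrary to \eqref{low1}. Theorem~\ref{curves} is proved.

\smallskip

We turn to parts $(i)$ and $(ii)$ of Theorem~\ref{lines}. By \cite[Corollary 1.3]{dhj} we may assume that the line is not vertical. Then the complex conjugate of a non-real point of the line does not lie on the line.

Suppose that the line contains $n=28$ non-real conjugates. Then $d\ge2n$, and \eqref{low2} gives $28h(\al)\le H+\frac12\log2$. For $k=1$ and $L=27$ we have $\rho=2/27$ and $N=406$. So \eqref{up} becomes
\[
H\le4h(\al)+\frac{\log406}{27}\le\frac H7+\frac{\log2}{14}+\frac{\log406}{27}.
\]
This gives $H<0.318$, contrary to \eqref{low1}, and proves $(i)$.

For $(ii)$, let $x_1,\dots,x_5$ be the collinear conjugates, numbered so that $x_3,x_4,x_5$ are non-real. Put $y_j=\bar x_j$. Collinearity gives
\[
(x_1-x_2)(y_j-y_2)=(y_1-y_2)(x_j-x_2),\qquad j=3,4,5,
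\]
and each of $y_3,y_4,y_5$ differs from $x_1,\dots,x_5,y_1,y_2$. If $\sigma$ sends one of $y_3,y_4,y_5$ to $\al$, then $|\sigma(x_1-x_2)|\le4/(\al-1)$. If it sends $x_1$ or $x_2$ to $\al$, this modulus is at most $\al+1$. Otherwise it is at most $2$. Taking the norm, we get
\[
1\le2^{d-5}(\al+1)^2\Bigl(\frac4{\al-1}\Bigr)^3.
\]
Since $(\al-1)^3>(\al+1)^2(\al-5)$, it follows that $\al<2^{d+1}+5$.

\section{Proof of Theorem~\ref{existence}}\label{sec_ex}

The reduction to curves, and the use of a compact group built from units, are adapted from Moret-Bailly \cite{mb}. The additional task is to control all the complex embeddings while sending just one conjugate towards $D$.

After a small move we may assume that the given points of $\Omega$ are algebraic, the real ones remaining real. By $(b)$, after adding more points, we may assume that every component of $V(\C)$ contains one of them.

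\smallskip
\noindent{\it Step 1. Reduction to a curve.}
Let $V\subset\PP^M$ have dimension $r\ge2$. Let $\Sigma$ consist of the given points, the point in $(a)$, and all their conjugates. Let $\mathcal E$ be the $\Q$-space of forms of a large even degree $e$ vanishing on $\Sigma$. For $\mathbf H=(H_1,\dots,H_{r-1})\in\mathcal E^{r-1}$ put
\[
Y=V\cap\{H_1=\dots=H_{r-1}=0\}.
\]
For large $e$, the system $\mathcal E$ has no base points outside $\Sigma$, and it induces all cotangent vectors at the points of $\Sigma$. The singular locus of $V$ has codimension at least two. So, by Bertini's theorem, a general $Y$ is a non-singular curve avoiding that locus. By the connectedness of ample divisors, its intersection with each component of $V(\C)$ is connected. Hence $Y$ is irreducible over $\Q$.

The pairs $(z,\mathbf H)$ with $z\in D\cap Y$ form a vector bundle over $D$, and thus a variety irreducible over $\Q$. Its projection to the affine space $\mathcal E^{r-1}$ is surjective and generically finite. We apply Hilbert's irreducibility theorem with approximation \cite{ek}. It shows that the rational $\mathbf H$ for which $Y$ is as above and $Y\cap D$ is a single closed point are dense in $\mathcal E^{r-1}\otimes\R$.

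It remains to see that $(c)$ holds on $Y$ for a non-empty open set of real $\mathbf H$. Replace the path in $(c)$ by a smooth embedded arc which avoids $\Sigma$ and reaches $z_0$ from the same side, transversally to $D$. Extend the arc slightly at both ends. In a tubular neighbourhood it is cut out transversally by smooth functions $\varphi_1,\dots,\varphi_{r-1}$.

Choose a real form $H_0$ of even degree which vanishes on $\Sigma$ and nowhere near the arc, for instance a suitable sum of squares. By the Weierstrass theorem, quotients of real forms of degree $2l$ by $(\sum x_i^2)^l$ are dense in $C^1(\PP^M(\R))$. So for large even $e$ there are real multiples $H_j$ of $H_0$ such that $H_j/(\sum x_i^2)^{e/2}$ is $C^1$-close to $\varphi_j$ near the arc. For these and all nearby $\mathbf H$, the set $Y(\R)$ contains an arc $C^1$-close to ours. This arc satisfies $(c)$.

\smallskip

We may therefore assume that $V=Y$ is a non-singular curve and that $D$ is a closed point, with residue field $K$. Let $\gamma$ be the arc leading from $\Omega$ to $z_0$, and let $Q$ be the closed point given by $(a)$. Put
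\[
R_N=\{f\in\Q(Y):\dv f+NQ\ge0\},\qquad R=\bigcup_NR_N.
\]
For $f\in R_N\otimes\R$, not identically zero on any component, let
\[
E_N(f)=\dv f+NQ.
\]
This effective divisor on $Y(\C)$ depends continuously on $f$. We shall obtain $S$ as such a divisor.

\smallskip
\noindent{\it Step 2. Integrality.}
Call an algebraic point of $Y\setminus D$ {\it integral} if all the $c_j$ take algebraic integer values there. By $(a)$, the constant $c_j$ impose no condition. By $(c)$, some $c_j$ is non-constant. For each such $j$, let $m_j\in\Z[T]$ be the monic minimal polynomial of $c_j(Q)$, and put $\tau_j=1/m_j(c_j)$. This function has a pole at $Q$, and its only zero is $D$.

Let $\mathcal O$ be the ring of those $f\in R$ which are integral over every $\Z[\tau_j]$. Each $f\in R$ is integral over $\Q[\tau_j]$, because its poles are poles of $\tau_j$. So $\mathcal O\otimes\Q=R$. For $f\in\mathcal O$, the characteristic polynomial of $f$ over $\Q(\tau_j)$ has coefficients in $\Z[\tau_j]$. At $\tau_j=0$ it becomes a power of the characteristic polynomial of $f(D)\in K$. Since $R$ maps onto $K$, the values $f(D)$ with $f\in\mathcal O$ form an order $\mathfrak o$ of $K$. Fix $N_0$ such that $\mathcal O\cap R_N$ maps onto $\mathfrak o$ for all $N\ge N_0$.

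We claim that
\begin{equation}\label{integral}
f\in\mathcal O\cap R_N,\quad f(D)\in\mathfrak o^\times\quad\Longrightarrow\quad\text{all points of $E_N(f)$ are integral.}
\end{equation}
The points of $Q$ are integral, so let $f(\xi)=0$. The norm of $f$ to $\Q(\tau_j)$ is a polynomial in $\Z[\tau_j]$ with constant term $\pm1$. Either $\tau_j(\xi)=\infty$, or $\tau_j(\xi)$ is a root of this polynomial. In both cases $m_j(c_j(\xi))=1/\tau_j(\xi)$ is an algebraic integer. Hence so is $c_j(\xi)$, as claimed.

\smallskip
\noindent{\it Step 3. A real function with the required zeros.}
Let $U$ be the group of squares of units of $\mathfrak o$. The point $z_0$ defines a real place of $K$. Let $\mathcal A$ be the product of the groups $K_w^\times$ over the {\it other} infinite places $w$. By Dirichlet's unit theorem, $U$ is discrete in $\mathcal A$ and $\mathcal A/U$ is compact. A real function which is finite and non-zero on $D(\C)\setminus\{z_0\}$ defines, by its values there, an element of $\mathcal A$.

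Choose a smooth function on $Y(\R)$ which has simple zeros at the two ends of $\gamma$, is negative inside $\gamma$, and is positive outside. Modify it within $\Omega$ so as to create two more simple zeros near each given real point. Approximate it in the $C^1$ norm by a real rational function without real poles, and subtract the value at $z_0$. We obtain a real rational function $\psi$, which we may take to be non-zero on every component, with
\[
\dv\psi=z_0+E_0+\delta+\bar\delta.
\]
Here $\delta$ has non-real support, and $E_0$ is a sum of distinct real points of $\Omega$, including one near each given real point. The function $\psi$ is negative on $\gamma$ near $z_0$, and positive at the other real points of $D$.

Let $\Omega'$ be $\Omega$ with the points of $E_0$ removed. Apply Lemma~\ref{jacobian} on each component. For large $N_1$ it gives a meromorphic function $\phi$ such that $E_1=\dv\phi+\delta+N_1Q$ is effective, is supported in $\Omega'$, and contains the given non-real points. Put $\phi^*(\xi)=\overline{\phi(\bar\xi)}$ and $g_1=\psi\phi\phi^*$. Then $g_1$ is real and
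\[
E_{2N_1}(g_1)=z_0+E_0+E_1+\bar E_1.
\]
Since $\phi\phi^*>0$ at the real points of $D$, the function $g_1$ has the sign properties just stated for $\psi$. In particular its class lies in the identity component of $\mathcal A/U$.

Consider all $g_2\in R_N\otimes\R$, with $N\ge N_0$, such that $E_N(g_2)$ is supported in $\Omega'$ and $g_2(z_0)>0$. Such functions exist: take a product $\phi\phi^*$ as above with $\delta=0$. Their classes form a subsemigroup of $\mathcal A/U$. It is open, because the conditions on $g_2$ are open and the linear map $R_N\otimes\R\to K\otimes\R$ is onto. By Lemma~\ref{semigroup}, the class of some $g_2$ is inverse to that of $g_1$.

The product $g=g_1g_2$ lies in $R_N\otimes\R$ for some $N\ge N_0$, which is fixed from now on. It has the following properties:
\begin{itemize}
\item $E_N(g)-z_0-E_0$ is effective, is supported in $\Omega'$, and contains the given non-real points;
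\item $g$ is negative on $\gamma$ near $z_0$;
\item on $D(\C)\setminus\{z_0\}$, the values of $g$ are those of a unit $\eta\in U$.
\end{itemize}

\smallskip
\noindent{\it Step 4. Approximation.}
As $\mathcal A/U$ is compact, there are powers of two $a_l\to\infty$ and units $\eps_l\in U$ with $\eps_l/a_l\to1$ in $\mathcal A$. The norm of $\eps_l$ is $1$, so $0<\eps_l(z_0)\le1$ for large $l$. Since $g(z_0)=0$, we conclude that
\[
\eta\eps_l/a_l\to g(D)\quad\text{in }K\otimes\R.
\]
Using a linear right inverse of $R_N\otimes\R\to K\otimes\R$, choose $f_l'\in R_N\otimes\R$ with $f_l'(D)=\eta\eps_l$ and $f_l'/a_l\to g$. The elements of $\mathcal O\cap R_N$ with value $\eta\eps_l$ at $D$ contain a translate of a fixed full lattice in the kernel of this map. So one of them, say $f_l$, lies at bounded distance from $f_l'$. Then
\[
f_l\in\mathcal O\cap R_N,\qquad f_l(D)=\eta\eps_l,\qquad f_l/a_l\to g.
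\]

The divisors $S_l=E_N(f_l)$ are defined over $\Q$, consist of integral points by \eqref{integral}, and tend to $E_N(g)$. Thus for large $l$ the divisor $S_l$ has one simple point $\xi_l$ near $z_0$, and all its other points lie in $\Omega$. It has points near all the given ones. Its points near $E_0$ are real, because those of $E_0$ are real and simple in $E_N(g)$.

We have $f_l(z_0)>0$, whereas $f_l<0$ at a fixed nearby point of $\gamma$. Hence $\xi_l$ lies on $\gamma$ and differs from $z_0$. As $\xi_l\to z_0$ and $c_n$ has finitely many zeros, $c_n(\xi_l)\ne0$ for large $l$.

It follows that $\prod_{\xi\in S_l}P_\xi$ is a monic polynomial in $\Z[T]$ with non-zero constant term, one root $\al_l>1$, and all other roots in $|T|<1$. Such a polynomial is irreducible, since a non-constant monic factor not vanishing at $\al_l$ would have a non-zero constant term of modulus less than $1$. So $S_l$ is a single Galois orbit without multiplicities, and $\al_l$ is a Pisot number of degree $nN\deg Q$. Some $c_j$ has a pole at $z_0$, whence $\al_l\to\infty$. This completes the proof.

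\section{A fourfold and the end of the proof of Theorem~\ref{lines}}\label{sec_four}

Four distinct complex numbers $x_i$ are collinear when some map $x\mapsto ax+b$ takes each of them to its complex conjugate. We therefore construct a variety of pairs of quadruples $(x_i)$, $(y_i)$ related by such a map, and apply Theorem~\ref{existence} to it. Throughout, $\{i,j,k,l\}=\{1,2,3,4\}$, $x_{ij}=x_i-x_j$, $y_{ij}=y_i-y_j$, and $\mathrm i=\sqrt{-1}$.

\smallskip
\noindent{\it The equations.}
Let $q=0.78615\dots$ be the positive root of $q^4+q^2=1$. Define a skew-symmetric matrix $(e_{ij})$ by
\[
e_{12}=e_{34}=q^2,\qquad e_{13}=e_{24}=1,\qquad e_{14}=e_{23}=q.
\]
Its Pfaffian is $q^4-1+q^2=0$. So its rows span a plane $\Pi$, given by the equations $e_{jk}t_i+e_{ki}t_j+e_{ij}t_k=0$. A non-zero vector of $\Pi$ has at most one zero coordinate.

In the sixteen variables $u_i,X_i,v_i,Y_i$ consider the system
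\begin{equation}\label{system}
X_iu_j-X_ju_i=e_{ij}v_kv_l,\qquad Y_iv_j-Y_jv_i=e_{ij}u_ku_l.
\end{equation}
Put $x_i=X_i/u_i$, $y_i=Y_i/v_i$ and $t_i=u_iv_i$. Where all $t_i\ne0$, the system reads
\begin{equation}\label{diff}
x_{ij}=\frac{e_{ij}\,v_1v_2v_3v_4}{t_it_j},\qquad y_{ij}=\frac{e_{ij}\,u_1u_2u_3u_4}{t_it_j}.
\end{equation}
In particular $y_i=ax_i+b$, where $a=\prod u_i/\prod v_i$ and $b$ does not depend on $i$.

The equations \eqref{diff} are consistent exactly when $t\in\Pi$. Their solutions are thus parametrized by $t\in\Pi$, $u$, $x_4$ and $y_4$. Let $\mathcal C$ be the Zariski closure of this set of solutions. It is an absolutely irreducible cone of dimension $8$, defined over $\Q(q)$, on which $t\in\Pi$. On $\mathcal C$ we also have
\begin{equation}\label{extra}
e_{jk}X_iY_i+e_{ki}X_jY_j+e_{ij}X_kY_k=-e_{ij}e_{jk}e_{ki}\,t_l.
\end{equation}
Indeed, by \eqref{diff} the left side equals $t_it_jt_k/(v_1v_2v_3v_4)$ times
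\[
x_{jk}x_iy_i+x_{ki}x_jy_j+x_{ij}x_ky_k=-a\,x_{ij}x_{jk}x_{ki},
\]
and a second use of \eqref{diff} gives \eqref{extra}.

\smallskip
\noindent{\it The boundary.}
We claim that $\mathcal C$ is non-singular where $t\ne0$, that the locus $t=0$ has dimension at most $6$, and that $\mathcal C\cap\{u_1=0\}$ is absolutely irreducible.

Where $t_2\ne0$, the system \eqref{system} expresses all $X_i,Y_i$ as regular functions of $u,v,X_2,Y_2$. So this part of $\mathcal C$ is isomorphic to
\[
\{(u,v):t\in\Pi,\ t_2\ne0\}\times\mathbb A^2.
\]
(The points with all $t_i\ne0$ are dense in this product, as the map $(u,v)\mapsto t$ is open.) It is non-singular, because at least three of the $t_i$ are non-zero. The same holds for the other indices.

Now let $t=0$. If $u\ne0$, then \eqref{system} determines $X$ from $(u,v)$ up to adding a multiple of $u$, and similarly for $v$ and $Y$. So the part with $u\ne0$ and $v\ne0$ has dimension at most $4+1+1$. If $u\ne0$ and $v=0$, then all $u_ku_l$ vanish, and the dimension is at most $1+1+4$. The case $u=0$, $v\ne0$ is symmetric. If $u=v=0$, then $(X_iY_i)\in\Pi$ by \eqref{extra}, and the dimension is at most $2+4$.

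Finally, the locus $u_1=0$, $t\ne0$ is parametrized by a non-zero $t$ on the line $\Pi\cap\{t_1=0\}$, by non-zero $u_2,u_3,u_4$, and by arbitrary $v_1,X_2,Y_2$. It is non-singular and irreducible. Every component of $\mathcal C\cap\{u_1=0\}$ has dimension $7$, so none lies in $t=0$. The claim follows.

\smallskip
\noindent{\it The quotient.}
Let $G\cong(\Z/2\Z)^3$ act on the eight pairs $(u_i,X_i)$, $(v_i,Y_i)$ through the exchange $(u_i,X_i)\leftrightarrow(v_i,Y_i)$ and the permutations $(12)(34)$ and $(14)(23)$ of the indices. This action is simply transitive. Let $\Gamma$ be the finite group of linear maps preserving $\mathcal C$ which permute the pairs by an element of $G$ and multiply each pair by a fourth root of unity.

The group $\Gamma$ maps onto $G$. The exchange clearly preserves \eqref{system}. For the two permutations $\pi$ we have $e_{\pi(i)\pi(j)}=s_is_je_{ij}$, with $s=(\mathrm i,\mathrm i,-\mathrm i,-\mathrm i)$ and $s=(\mathrm i,\mathrm i,\mathrm i,\mathrm i)$ respectively. As $s_1s_2s_3s_4=1$, the system is preserved on replacing $(u_i,X_i)$ by $s_i^{-1}(u_{\pi(i)},X_{\pi(i)})$ and $(v_i,Y_i)$ by $(v_{\pi(i)},Y_{\pi(i)})$.

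Let $\widetilde V$ be the normalization of the projective fourfold defined by $\mathcal C$, and put $V=\widetilde V/\Gamma$. Since $\Gamma$ is Galois stable, $V$ is a normal projective variety over $\Q(q)$. We regard it as an irreducible variety over $\Q$, with one complex component for each conjugate of $q$. The eight divisors $u_i=0$ and $v_i=0$ of $\widetilde V$ are irreducible by the claim, and $\Gamma$ permutes them transitively. So their image $D$ is irreducible. The coefficients of
\[
P(T)=\prod_{i=1}^4(T-x_i)(T-y_i)
\]
are functions on $V$, regular outside $D$.

Call a point of $\widetilde V$ {\it good} if $t\ne0$, none of the eight pairs is $(0,0)$, and one of the eight values $x_i,y_i\in\PP^1$ differs from the other seven. A good point is non-singular. An element of $\Gamma$ fixing it has trivial image in $G$, and hence is scalar. So the map $\widetilde V\to V$ is \'etale at good points.

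\smallskip
\noindent{\it Condition $(a)$.}
The vector $t^0=(q^3,1,1,q^3)$ lies in $\Pi$. For $t=t^0$ and $v=(q^3,1,1,1)$, the equations \eqref{diff} say that both $x$ and $y$ are translates of
\[
x^0=(1+q^2,\ 1,\ q^2,\ 0).
\]
Taking $x_4=0$ and $y_4=2$, we get a good point at which all $x_i,y_i$ are algebraic integers.

\smallskip
\noindent{\it Condition $(b)$.}
In this paragraph $q$ is any of the four roots of $q^4+q^2=1$. All of them satisfy $|q\pm1|<2$. Put
\[
x=y=\tfrac{\mathrm i}2\,(q+1,\ -q-1,\ q-1,\ 1-q).
\]
Then $x_{12}x_{34}=q^4$, $x_{13}x_{24}=1$ and $x_{14}x_{23}=q^2$. Thus the numbers $f_{ij}=e_{ij}/x_{ij}$ satisfy $f_{ij}f_{kl}=1$. Solve $u_iu_j=f_{ij}$ for $1\le i<j\le3$, and put $u_4=1/(u_1u_2u_3)$ and $v=(1,1,1,1)$. Then $u_iu_j=f_{ij}$ for all $i\ne j$, so \eqref{diff} holds. At this point all roots of $P$ lie in $|T|<1$. A general nearby point belongs to $\Omega$.

\smallskip
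\noindent{\it Condition $(c)$.}
Let $q$ be positive again. Keep $v=(q^3,1,1,1)$, $x_4=-0.8$ and $y_4=-0.7$ fixed. Let $t$ run along the segment in $\Pi$ from $t^0$ to $(0,q^2,1,q)$, with $u_i=t_i/v_i$. At the start,
\begin{align*}
x&=(0.818\dots,\ 0.2,\ -0.181\dots,\ -0.8),\\
y&=(0.918\dots,\ 0.3,\ -0.081\dots,\ -0.7),
\end{align*}
which gives a point of $\Omega$. Before the end all $t_i$ are positive. At the end $u_1=0$ and $X_1\ne0$, and \eqref{system} gives
\begin{align*}
x&\to(+\infty,\ 0.2,\ -0.418\dots,\ -0.8),\\
y&\to(0.3,\ -0.7,\ -0.7,\ -0.7).
\end{align*}
By \eqref{diff}, the value $x_4$ is smaller than the other seven throughout. So the whole path consists of good points. Its image in $V(\R)$ stays in $V^\circ$ until it ends at a point $z_0$ where $V$ and $D$ are non-singular. At nearby real points on the side $u_1>0$, the root $x_1$ is large and positive, and the other seven roots lie in $(-1,1)$.

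\smallskip
\noindent{\it Four collinear roots.}
Let $\omega=\zeta^4$ with $|\zeta|=1$. Take $v_i=\zeta\sqrt{t_i^0}$ and $u_i=\bar v_i$. Then \eqref{diff} is satisfied by
\[
x_i=\omega\Bigl(x_i^0-\frac{1+q^2}2\Bigr)+c,\qquad y_i=\bar x_i,
\]
for every $c\in\C$. Here $|x_i-c|<0.81$. For a suitable small $c$, these eight numbers are distinct and lie in $0<|T|<1$. This gives a good point $w$ whose complex conjugate is its image under the exchange. Hence $w$ maps to a {\it real} point $\xi_0\in\Omega$.

Every real point $\xi$ of $V$ near $\xi_0$ has a unique lift $w'$ near $w$. The complex conjugate of $w'$ and the image of $w'$ under the exchange are both lifts of $\xi$ near $\bar w$, so they coincide. At $w'$ we therefore have $\bar x_i=y_i=ax_i+b$. It follows that the ratios $x_{i1}/x_{21}$ are real. So $x_1,\dots,x_4$ are four distinct non-real roots of $P_\xi$ on a line, whose direction is close to $\omega$.

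By Theorem~\ref{existence}, applied with the given point $\xi_0$, there are infinitely many Pisot numbers of the same degree whose minimal polynomials have such a factor $P_\xi$. Since $\omega$ was arbitrary, this proves part $(iii)$ and completes the proof of Theorem~\ref{lines}.

\begin{thebibliography}{99}

\bibitem{ad}
{\sc F.~Amoroso and S.~David,} \emph{Minoration de la hauteur normalis\'ee des hypersurfaces,} Acta Arith. {\bf 92} (2000), 339--366.

\bibitem{bz}
{\sc F.~Beukers and D.~Zagier,} \emph{Lower bounds of heights of points on hypersurfaces,} Acta Arith. {\bf 79} (1997), 103--111.

\bibitem{blm}
{\sc Yu.~Bilu, F.~Luca and D.~Masser,} \emph{Collinear CM-points,} Algebra Number Theory {\bf 11} (2017), 1047--1087.

\bibitem{bg}
{\sc E.~Bombieri and W.~Gubler,} \emph{Heights in Diophantine geometry,} Cambridge University Press, Cambridge, 2006.

\bibitem{dm}
{\sc L.~DeMarco and N.M.~Mavraki,} \emph{Geometry of PCF parameters in spaces of quadratic polynomials,} arXiv:2310.05274.

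\bibitem{dhj}
{\sc A.~Dubickas, K.G.~Hare and J.~Jankauskas,} \emph{There are no two non-real conjugates of a Pisot number with the same imaginary part,} arXiv:1410.1600; Math. Comp. {\bf 86} (2017), 935--950.

\bibitem{dj}
{\sc A.~Dubickas and J.~Jankauskas,} \emph{Linear relations with conjugates of a Salem number,} arXiv:1905.04023.

\bibitem{ds}
{\sc A.~Dubickas and C.J.~Smyth,} \emph{On the lines passing through two conjugates of a Salem number,} Math. Proc. Camb. Phil. Soc. {\bf 144} (2008), 29--37.

\bibitem{ek}
{\sc T.~Ekedahl,} \emph{An effective version of Hilbert's irreducibility theorem,} S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, Birkh\"auser, Boston, 1990, pp. 241--249.

\bibitem{es}
{\sc V.~Ennola and C.J.~Smyth,} \emph{Conjugate algebraic numbers on a circle,} Ann. Acad. Sci. Fenn. Ser. A I {\bf 582} (1974).

\bibitem{hs}
{\sc K.G.~Hare and N.~Sidorov,} \emph{Conjugates of Pisot numbers,} arXiv:2010.01511.

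\bibitem{mig}
{\sc M.~Mignotte,} \emph{Sur les conjugu\'es des nombres de Pisot,} C. R. Acad. Sci. Paris S\'er. I Math. {\bf 298} (1984), 21.

\bibitem{mb}
{\sc L.~Moret-Bailly,} \emph{Groupes de Picard et probl\`emes de Skolem I, II,} Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 22} (1989), 161--179, 181--194.

\bibitem{mot}
{\sc Th.~Motzkin,} \emph{From among $n$ conjugate algebraic integers, $n-1$ can be approximately given,} Bull. Amer. Math. Soc. {\bf 53} (1947), 156--162.

\bibitem{qy}
{\sc B.~Qu and C.~Yang,} \emph{Limit distribution of algebraic integral points on curves,} preprint, 2026, arXiv:2609.39505.

\bibitem{rum}
{\sc R.~Rumely,} \emph{Arithmetic over the ring of all algebraic integers,} J. Reine Angew. Math. {\bf 368} (1986), 127--133.

\bibitem{rum2}
{\sc R.~Rumely,} \emph{The Fekete--Szeg\H{o} theorem with local rationality conditions on curves,} arXiv:1203.1213.

\bibitem{smy71}
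{\sc C.J.~Smyth,} \emph{On the product of the conjugates outside the unit circle of an algebraic integer,} Bull. London Math. Soc. {\bf 3} (1971), 169--175.

\bibitem{smy75}
{\sc C.J.~Smyth,} \emph{The conjugates of algebraic integers,} Amer. Math. Monthly {\bf 82} (1975), 86.

\bibitem{smy81}
{\sc C.J.~Smyth,} \emph{On measures of polynomials in several variables,} Bull. Austral. Math. Soc. {\bf 23} (1981), 49--63.

\bibitem{smy82}
{\sc C.J.~Smyth,} \emph{Conjugate algebraic numbers on conics,} Acta Arith. {\bf 40} (1982), 333--346.

\bibitem{zh}
{\sc S.~Zhang,} \emph{Positive line bundles on arithmetic varieties,} J. Amer. Math. Soc. {\bf 8} (1995), 187--221.

\end{thebibliography}
\end{document}
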